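\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\nv}[1]{\|#1\|_{V^\circ}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On the worst-case size of multiplier processes\\ with finitely many subgaussian moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large a multiplier process indexed by $V\subset\R^n$ can be when the underlying random vector has only $p$ subgaussian moments. For sets with Mendelson's symmetry property we find the exact order for every $p>2$ and every distribution of the multiplier. For arbitrary $V$ and multipliers in $L_q$, the exact order is the gaussian mean width plus a localized $p$-summing norm. In particular, $p\sim n$ moments give the gaussian estimate for every $V$, as Mendelson conjectured, and fewer do not suffice even for sets that are invariant under sign changes.
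\end{abstract}

\section{Introduction}
In regression problems, the interaction between the noise and the candidate predictors is measured by a multiplier process. Our aim is to find the size of that process when only finitely many moments of the design are under control.

Consider a random vector $X=(x_1,\dots,x_n)$ and a random variable $\xi\in L_2$. No independence is assumed, either among the coordinates or between $X$ and $\xi$. Given independent copies $(X_i,\xi_i)_{i=1}^N$ of the pair and a bounded set $V\subset\R^n$, put
$$
Z=\frac1{\sqrt N}\sum_{i=1}^N(\xi_iX_i-\E\xi X),\qquad \nv{z}=\sup_{v\in V}|\inr{z,v}|.
$$
The supremum of the multiplier process is $\nv Z$. It depends only on the closed symmetric convex hull of $V$, so we always take $V\ne\{0\}$ to be compact, convex and centrally symmetric. The benchmarks are $\ell_*(V)=\E\nv G$, where $G$ is a standard gaussian vector, and the Euclidean radius $d_2(V)=\max_{v\in V}|v|$.

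\begin{Definition}
For $1\le p\le\infty$, a random variable $y$ and a random vector $X$, let
$$
\|y\|_{(p)}=\sup_{1\le q\le p,\ q<\infty}\frac{\|y\|_{L_q}}{\sqrt q},\qquad \|X\|_{(p)}=\sup_{t\in S^{n-1}}\|\inr{X,t}\|_{(p)}.
$$
\end{Definition}

The case $p=\infty$ is the subgaussian one. Mendelson \cite{M1} proved that if $X$ is isotropic, $\|X\|_{(\infty)}\le L$, $q>2$ and $u,w\ge c(q)$, then
\begin{equation}\label{eq:subg}
\nv Z\lesssim_q Luw\|\xi\|_{L_q}\ell_*(V)
\end{equation}
outside an event of probability $c(q)u^{-q}N^{-(q/2-1)}\log^qN+2e^{-c'(q)w^2D(V)}$, where $D(V)=(\ell_*(V)/d_2(V))^2\le n$. In \cite{M2} he conjectured that an estimate of this type survives, for every $V$, when only $\|X\|_{(p)}\le L$ with $p\sim n$. He also showed that far fewer moments are needed in the presence of symmetry.

Write $(z_j^*)$ for the non-increasing rearrangement of $(|z_j|)$. As in \cite{M2}, a norm is called {\it $K$-unconditional} if $\|z\|\le K\|y\|$ whenever $z_j^*\le y_j^*$ for all $j$. This requires approximate invariance under permutations as well as under sign changes.

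\begin{Theorem}[\cite{M2}]\label{thm:M}
If $\nv\cdot$ is $K$-unconditional, $q>2$, and $X$ is isotropic with $\max_j\|x_j\|_{(p)}\le L$ for $p\sim\log n$, then $\E\nv Z\le c(K,L,q)\|\xi\|_{L_q}\ell_*(V)$.
\end{Theorem}

The later results that we know of concern special sets or different hypotheses. For sparse vectors and without multipliers, Abdalla and K\"ummerle \cite{AK} lowered the $\log n$ moments of \cite{LM} to $\log(en/k)$, where $k$ is the sparsity. Chang \cite{Ch} found the worst-case size, at a fixed sample size, of the Euclidean norm of the $k$ largest coordinates of a sample mean, under envelope or sub-Weibull conditions. The sharp multiplier inequality of Han and Wellner \cite{HW} covers general classes, but needs $\xi$ to be independent of $X$. The following question contains both the conjecture and the problem, raised in \cite[Question 1.3]{M2}, of finding the least admissible $p$.

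\begin{Question}
Given $V$, $p$ and the distribution of $\xi$, how large can $\E\nv Z$ be? When is it at most of the order of $\ell_*(V)$?
\end{Question}

The multiplier enters the answer through the following quantities.

\begin{Definition}
For $2<p\le\infty$ define $\rho$ by $1/\rho+1/p=1/2$. Let $\xi^*$ be the non-increasing rearrangement of $|\xi|$ on $(0,1)$, let $\omega_p(t)=\sqrt{\min\{\log(e/t),p\}}$, and set
$$
M_p(\xi)=\|\xi^*\omega_p\|_{L_\rho(0,1)},\qquad \|\xi\|_{\rho,\infty}=\sup_{0<t<1}t^{1/\rho}\xi^*(t).
$$
\end{Definition}
For example, $M_\infty(\xi)$ is finite exactly when $\E\xi^2\log(e+|\xi|)$ is. If $q>2$ and $q\ge\rho$, then
\begin{equation}\label{eq:norms}
\tfrac12\E|\xi|\le\|\xi\|_{\rho,\infty}\le\|\xi\|_{L_\rho}\le M_p(\xi)\lesssim\sqrt{\frac q{q-2}}\,\|\xi\|_{L_q}.
\end{equation}
The last step is H\"older's inequality: for $1/r=1/\rho-1/q$ one has $\|\omega_p\|_{L_r}^2\lesssim\min\{p,r\}\le4q/(q-2)$.

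Our first result settles the setting of Theorem \ref{thm:M}. Put
$$
\sigma_p(V)=\sqrt p\,n^{1/p}\max\bigl\{\nv z:\ \|z\|_{\ell_p^n}\le1,\ |{\rm supp}\,z|\le ne^{-p}\bigr\},
$$
so that $\sigma_p(V)=0$ for $p>\log n$, and put $\sigma_\infty(V)=0$.

\begin{Theorem}\label{thm:sym}
Let $2<p\le\infty$ and let $\nv\cdot$ be $K$-unconditional.
\begin{description}
\item{(a)} If $\max_j\|x_j\|_{(p)}\le L$, then for every $N$,
$$
\E\nv Z\lesssim KL\bigl(M_p(\xi)\ell_*(V)+\|\xi\|_{\rho,\infty}\sigma_p(V)\bigr).
$$
\item{(b)} Fix the distribution of $\xi$. Taking the supremum over $N$ and over all isotropic $X$ with $\max_j\|x_j\|_{(p)}\le2$, coupled with $\xi$ in any way,
$$
\sup\E\nv Z\gtrsim K^{-1}\bigl(M_p(\xi)\ell_*(V)+\|\xi\|_{\rho,\infty}\sigma_p(V)\bigr).
$$
\end{description}
\end{Theorem}

Thus the conclusion of Theorem \ref{thm:M} holds with $p$ moments if and only if $1/p+1/q\le1/2$ and $\sigma_p(V)\lesssim\ell_*(V)$. The first condition has to be read into Theorem \ref{thm:M} as well; there it is automatic once $n\ge n_0(q)$.

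To remove the symmetry assumption we assume moment bounds in all directions, as in the conjecture. Bounds on the coordinates alone are not enough, even for $p=\infty$ (Remark \ref{rem:coord}). The parameter that replaces the mean width is built from a classical operator norm.

\begin{Definition}
For $2<p<\infty$, let $\pi_p(V)$ be the $p$-summing norm of the identity from $\ell_2^n$ to $(\R^n,\nv\cdot)$. That is, it is the least $\pi$ such that
$\sum_i\nv{z_i}^p\le\pi^p\sup_{t\in S^{n-1}}\sum_i|\inr{z_i,t}|^p$
for all finite families $(z_i)$. Set
$$
\ell_{(p)}(V)=\ell_*(V)+\sqrt p\;\pi_p\Bigl(V\cap\frac{\ell_*(V)}{\sqrt p}B_2^n\Bigr),\qquad \ell_{(\infty)}(V)=\ell_*(V).
$$
\end{Definition}

\begin{Theorem}\label{thm:gen}
Let $2<p\le\infty$ and let $V$ be arbitrary.
\begin{description}
\item{(a)} If $\|X\|_{(p)}\le L$, then for every $N$,
$$
\E\nv Z\lesssim L\bigl(\|\xi\|_{L_\rho}\ell_{(p)}(V)+M_p(\xi)d_2(V)\bigr).
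$$
\item{(b)} Fix the distribution of $\xi$. Let $S_p(V,\xi)$ be the supremum of $\E\nv Z$ over $N$ and over all isotropic $X$ with $\|X\|_{(p)}\le2$, coupled with $\xi$ in any way. Then
$$
S_p(V,\xi)\gtrsim\|\xi\|_{\rho,\infty}\ell_{(p)}(V)+\|\xi\|_{L_\rho}\ell_*(V)+M_p(\xi)d_2(V).
$$
\end{description}
\end{Theorem}

By \eqref{eq:norms} and $d_2(V)\lesssim\ell_*(V)$, it follows that for every $V$ and all $p,q>2$,
$$
\sup_{\|\xi\|_{L_q}\le1}S_p(V,\xi)\sim_q\ell_{(p)}(V)\quad\hbox{if }\ \frac1p+\frac1q\le\frac12,
$$
and that the supremum is infinite otherwise. For an individual multiplier with $\E|\xi|=1$, the gaussian estimate $S_p(V,\xi)\lesssim\ell_*(V)$ holds if and only if
$$
\ell_{(p)}(V)\lesssim\ell_*(V),\qquad\|\xi\|_{L_\rho}\lesssim1,\qquad M_p(\xi)\lesssim\sqrt{D(V)}.
$$
The bounds (a) and (b) match for every $\xi$ when $\ell_{(p)}(V)\lesssim\ell_*(V)$. In the subgaussian case the exact order is therefore $\|\xi\|_{L_2}\ell_*(V)+M_\infty(\xi)d_2(V)$, and no moment of order $q>2$ is needed. When $\ell_{(p)}(V)\gg\ell_*(V)$, the two bounds for an individual $\xi$ differ in having the strong or the weak $L_\rho$ norm in front of $\ell_{(p)}(V)$. Both behaviours occur (Remark \ref{rem:both}).

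There is also a deviation estimate, without the factor $\log^qN$ that accompanies \eqref{eq:subg}.

\begin{Theorem}\label{thm:dev}
Let $q>2$, $4q/(q-2)\le p\le\infty$ and $\|X\|_{(p)}\le L$. For every $V$, $u\ge1$ and finite $1\le s\le p$, with probability at least $1-c(q)(u^{-q}N^{-(q/2-1)}+e^{-s})$,
$$
\nv Z\le c(q)Lu\|\xi\|_{L_q}\bigl(\ell_{(p)}(V)+\sqrt s\,d_2(V)\bigr).
$$
\end{Theorem}

The proofs rest on a dimension-free fact: up to a bounded perturbation, one subgaussian moment implies all the lower ones.

\begin{Theorem}\label{thm:dec}
Let $2\le p<\infty$ and assume that $\|\inr{X,t}\|_{L_p}\le\sqrt p$ for every $t\in S^{n-1}$. Then $X=Y+W$, where $\|Y\|_{(p)}\lesssim1$ and $|W|\le4\sqrt p$ almost surely.
\end{Theorem}

This yields the equivalence of $\ell_{(p)}(V)$ and the largest possible value of $\E\nv X$. It also shows that conditioning on the size of $\xi$ changes $X$ only by a vector of controlled Euclidean length, which is why $M_p(\xi)$ is multiplied by $d_2(V)$ alone.

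Splitting a measure into well-behaved pieces is an established idea. Examples are the density-restoring partitions of \cite{GPW}, Eldan's decompositions with covariance control \cite{El} and, closest to ours, Wang's decomposition of measures with bounded gaussian density into subgaussian components \cite{Wa}. Theorem \ref{thm:dec} needs no reference measure and only one moment. The link between weak moments and $p$-summing norms, and the changes of density used below, are classical; see, e.g., \cite{JS,LN}.

As one outcome, we obtain the largest possible loss caused by having only $p$ moments.

\begin{Theorem}\label{thm:loss}
Let $p>2$. If $p\ge n$, then $\ell_{(p)}(V)\sim\ell_*(V)$ for every $V\subset\R^n$. If $p\le n$, then
$$
\sup_{V\subset\R^n}\frac{\ell_{(p)}(V)}{\ell_*(V)}\sim\sqrt{\frac n{p\log(en/p)}}.
$$
If $\log n\le p\le n$, the supremum over sets that are invariant under sign changes of the coordinates is $\sim\sqrt{\log(en/p)}$.
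\end{Theorem}

Together with Theorem \ref{thm:dev} for $s=\min\{w^2D(V),p\}$, this proves the conjecture of \cite{M2}. By Theorem \ref{thm:gen}(b), the order $p\sim n$ is optimal, and Theorem \ref{thm:M} does not extend to norms that are unconditional in the classical sense.

\vskip0.3cm
Finally, some notation. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\sim B$ if also $B\lesssim A$. Subscripts indicate dependence on parameters. The letters $c,C$ stand for positive absolute constants that may vary, and $\eps,\eps_i$ are independent random signs, independent of everything else. A subscript $E$, as in $\|y\|_{(p),E}$, means that the norm is computed under $\Pr(\cdot|E)$.

\section{Proof of Theorem \ref{thm:dec} and two consequences}

We use three elementary facts throughout. In the last two, $p$ is finite.
\begin{description}
\item{(F1)} The norm $\|\cdot\|_{(\infty)}$ is equivalent to the $\psi_2$ norm, and $\|\sum y_i\|_{(\infty)}^2\lesssim\sum\|y_i\|_{(\infty)}^2$ for independent symmetric $y_i$.
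\item{(F2)} If $\|y\|_{(p)}\le b$ and $\lambda\ge1$, then $\|y\IND_{\{|y|\le\lambda b\sqrt p\}}\|_{(\infty)}\le\lambda b$.
\item{(F3)} If $\Pr(y\ne0)\le3e^{-p}$, then $\|y\|_{(p)}\le3\|y\|_{L_p}/\sqrt p$.
\end{description}
The first is standard. For the second, consider $q\le p$ and $q>p$ separately. For the third, H\"older's inequality gives $\|y\|_{L_q}\le3e^{1-p/q}\|y\|_{L_p}$, and $e^{1-p/q}\le\sqrt{q/p}$.

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{thm:dec}.}
We claim that for every event $D$ with $\Pr(D)\ge e^{-p}$ there are an event $A'\subset D$ with $\Pr(A')\ge4^{-p}/2$ and a vector $w$ with $|w|\le4\sqrt p$ such that
\begin{equation}\label{eq:cell}
\Pr\bigl(\inr{X-w,t}>44\sqrt q\ \big|\ A'\bigr)\le e^{-q}\qquad(t\in S^{n-1},\ 1\le q\le p).
\end{equation}

For an event $A$ of positive probability, let
$$
m(A)=\E(X|A),\qquad J(A)=|m(A)|^2-2p\Pr(A)^{-2/p}.
$$
By H\"older's inequality $|m(A)|^2\le p\Pr(A)^{-2/p}$, so $J(A)\le-p\Pr(A)^{-2/p}$. Choose $A\subset D$ such that $J(B)\le J(A)+1$ for all $B\subset D$, and put $w=m(A)$. Since $J(D)\ge-2e^2p$,
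$$
p\Pr(A)^{-2/p}\le1+2e^2p\le16p.
$$
Hence $\Pr(A)\ge4^{-p}$ and $|w|\le4\sqrt p$.

Set $\zeta=\inr{X-w,w}$. If $B\subset A$ and $\Pr(B|A)=e^{-s}$, the choice of $A$ gives
\begin{equation}\label{eq:opt}
|m(B)-w|^2+2\E(\zeta|B)=|m(B)|^2-|w|^2\le1+32p(e^{2s/p}-1).
\end{equation}
As $p\ge2$, convexity bounds the right-hand side by $1+64(e^s-1)\le64e^s$. Taking $B=A\cap\{\zeta>0\}$, if it is not null, we get $\E(\zeta_+|A)\le32$. But $\E(\zeta|A)=0$, so $\E(\zeta_-|A)\le32$ too. Therefore $A'=A\cap\{\zeta\ge-64\}$ satisfies $\Pr(A'|A)\ge1/2$.

Now let $B\subset A'$ with $\Pr(B|A')\ge e^{-q}$, where $1\le q\le p$. Then $s\le2q$. Since $e^x-1\le14x$ on $[0,4]$, \eqref{eq:opt} yields
$$
|m(B)-w|^2\le129+1792q\le44^2q.
$$
The event $B=A'\cap\{\inr{X-w,t}>44\sqrt q\}$ cannot satisfy this inequality, which proves \eqref{eq:cell}.

Apply the claim to the whole space, remove $A'$, and repeat. After finitely many steps the remaining event has probability less than $e^{-p}$. Let $W$ be the corresponding vector $w$ on each removed event and $0$ on the remainder, and let $Y=X-W$. For $t\in S^{n-1}$, the variable $y=\inr{Y,t}$ satisfies
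$$
\|y\|_{L_p}\le5\sqrt p,\qquad \Pr(|y|>44\sqrt q)\le3e^{-q}\quad(1\le q\le p).
$$
Thus $y\IND_{\{|y|\le44\sqrt p\}}$ has a subgaussian tail with absolute constants, and by (F3) the rest of $y$ has $(p)$-norm at most $15$.
\endproof

The first consequence identifies the worst case for a single vector,
$$
\Phi_p(V)=\sup\{\E\nv X:\ \|X\|_{(p)}\le1\}.
$$

\begin{Lemma}\label{lem:Phi}
For $2<p\le\infty$ and every $V$, $\Phi_p(V)\sim\ell_{(p)}(V)$.
\end{Lemma}

\proof
Since $\|G\|_{(p)}\le1$, we have $\ell_*(V)\le\Phi_p(V)$. For $p=\infty$ the reverse inequality is Talagrand's comparison theorem for subgaussian processes \cite{Ta}. Let $p<\infty$, $r=\ell_*(V)/\sqrt p$ and $V_r=V\cap rB_2^n$.

Consider vectors $z_i$ with $\nv{z_i}>0$ and $\sup_{t\in S^{n-1}}\sum|\inr{z_i,t}|^p\le1$, and put $a^p=\sum\nv{z_i}^p$. Let $X$ take the value $\sqrt p\,az_i/\nv{z_i}$ with probability $\nv{z_i}^p/a^p$. Then $X$ satisfies the assumption of Theorem \ref{thm:dec}, and $\nv X=\sqrt p\,a$. Decomposing $X$ shows that, for every $V$,
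$$
\sqrt p\,\pi_p(V)\lesssim\Phi_p(V)+\sqrt p\,d_2(V).
$$
Applied to $V_r$, this gives
\begin{equation}\label{eq:local}
\ell_{(p)}(V)\lesssim\ell_*(V)+\Phi_p(V_r)\le2\Phi_p(V).
\end{equation}

For the converse we use the majorizing measures theorem \cite{Ta}. It provides sets $T_s\subset V$, with $T_0=\{0\}$ and $|T_s|\le2^{2^s}$, such that $\sum_{s\ge0}2^{s/2}|v-v_s|\lesssim\ell_*(V)$ for all $v\in V$, where $v_s$ is a point of $T_s$ nearest to $v$. Let $s_0$ be the largest integer with $2^{s_0}\le p$, and let $\|X\|_{(p)}\le1$.

For each $1\le s\le s_0$ there are at most $4^{2^s}$ links $v_s-v_{s-1}$. By Markov's inequality with exponent $2^s$, for $u\ge8$ the bounds
$$
|\inr{X,v_s-v_{s-1}}|\le u2^{s/2}|v_s-v_{s-1}|\qquad(v\in V,\ 1\le s\le s_0)
$$
hold outside an event of probability $\sum_{s\ge1}(4/u)^{2^s}\le32/u^2$. Summing over $s$ and integrating in $u$ gives $\E\sup_v|\inr{X,v_{s_0}}|\lesssim\ell_*(V)$.

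The remainder $v-v_{s_0}$ lies in $2V$ and has length $\lesssim r$, so it lies in $CV_r$. The inequality defining $\pi_p$ extends from sums to integrals by approximation with simple functions. Therefore $\E\sup_v|\inr{X,v-v_{s_0}}|\lesssim\sqrt p\,\pi_p(V_r)$.
\endproof

The second consequence describes the effect of conditioning on a rare event.

\begin{Lemma}\label{lem:cond}
Let $2<p\le\infty$, $\|X\|_{(p)}\le1$ and $\lambda\ge1$, and let $2\le s\le p$ be finite. If $\Pr(E)\ge e^{-\lambda s}$, then $X=Y+W$ on $E$, with $\|Y\|_{(p),E}\lesssim e^\lambda$ and $|W|\le4e^\lambda\sqrt s$. Moreover,
\begin{equation}\label{eq:tail}
\Pr\Bigl(\nv X>Ce^\lambda\bigl(\ell_{(p)}(V)+\sqrt s\,d_2(V)\bigr)\Bigr)\le e^{-\lambda s}.
\end{equation}
\end{Lemma}

\proof
Under $\Pr(\cdot|E)$, the $L_q$ norm of $\inr{X,t}$ is at most $e^\lambda\sqrt q$ for $s\le q\le p$ and $|t|=1$. Apply Theorem \ref{thm:dec} to $e^{-\lambda}X$ with exponent $s$. This controls $W$ and the moments of $Y$ up to order $s$. The moments of order $q\in[s,p]$ are controlled by the triangle inequality.

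By Lemma \ref{lem:Phi}, it follows that $\E(\nv X\,|E)\le Ce^\lambda(\ell_{(p)}(V)+\sqrt s\,d_2(V))$. The event in \eqref{eq:tail} cannot satisfy this, so its probability is less than $e^{-\lambda s}$.
\endproof

\section{Proofs of Theorems \ref{thm:sym} and \ref{thm:gen}}

The main obstacle is that $\xi\inr{X,t}$ may have no moment beyond the second, so $\|Z\|_{(p)}$ may be infinite. We will condition on the orders of magnitude of the $\xi_i$, which keeps the summands independent and restores their $p$ moments.

We begin with a lemma on sums. For its last assertion, compare \cite{LM}. The finer splitting is what produces the weak norm in Theorem \ref{thm:sym}.

\begin{Lemma}\label{lem:sum}
Let $2<p<\infty$ and let $y_1,\dots,y_N$ be independent and symmetric. Put
$b=(\sum\|y_i\|_{(p)}^2)^{1/2}$ and $\alpha=(\sum\E|y_i|^p)^{1/p}$.
Then $\sum y_i=S'+S''$, where $\|S'\|_{(\infty)}\lesssim b$ and $\|S''\|_{(p)}\lesssim\alpha/\sqrt p$. In particular $\|\sum y_i\|_{(p)}\lesssim b$, and this also holds for $p=\infty$.
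\end{Lemma}

\proof
The last assertion follows from the first and $\alpha\le b\sqrt p$, or from (F1) if $p=\infty$.

Assume that $b=1$. Put $\tau_i=e^3\sqrt p\,\|y_i\|_{(p)}$ and $T=\sum y_i\IND_{\{|y_i|>\tau_i\}}$. By (F1) and (F2), $\|\sum y_i-T\|_{(\infty)}\lesssim1$. Also, omitting the terms that vanish,
$$
\E T^2\le\sum\tau_i^{2-p}\E|y_i|^p\le e^{-3p}\sum\tau_i^2=e^6pe^{-3p}.
$$
In particular, $\Pr(|T|>6)\le e^{-p}$ and $(p+2)^2e^p\,\E T^2\lesssim1$.

The Fuk--Nagaev inequality \cite[Corollary 1.8]{Na} and the Hoffmann-J{\o}rgensen inequality \cite[Proposition 6.7]{LT} give, for $x>0$,
\begin{align*}
\Pr(|T|>x)&\le2\Bigl(1+\frac2p\Bigr)^p\frac{\alpha^p}{x^p}+2\exp\Bigl(-\frac{2x^2}{(p+2)^2e^p\,\E T^2}\Bigr),\\
\Pr(|T|>3x)&\le4\Pr(|T|>x)^2+\sum\Pr(|y_i|>x).
\end{align*}
Consequently $\Pr(|T|>3x)\le32e^{-cx^2}+f(x)$, where
$$
f(x)=32e^4\min\{1,(\alpha/x)^{2p}\}+\sum\Pr(|y_i|>x).
$$
The function $f$ is non-increasing and $\int_0^\infty px^{p-1}f(x)\,dx\lesssim\alpha^p$.

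Call an integer $l\ge1$ heavy if $f(2^l)>32e^{-c4^l}$. Let $S''$ equal $T$ on the shells $\{3\cdot2^l<|T|\le6\cdot2^l\}$ with $l$ heavy, and $0$ elsewhere. Each remaining shell has probability at most $64e^{-c4^l}$, so $\|T-S''\|_{(\infty)}\lesssim1$. Finally,
$$
\E|S''|^p\le2\cdot6^p\sum_{l\ge1}2^{lp}f(2^l)\le4\cdot6^p\int_0^\infty px^{p-1}f(x)\,dx\lesssim(6\alpha)^p.
$$
Since $\Pr(S''\ne0)\le e^{-p}$, (F3) completes the proof.
\endproof

\begin{Lemma}\label{lem:avg}
For $2<p\le\infty$ and every countable partition $(E_k)$ into events of positive probability,
$\sum_k\Pr(E_k)\|y\|_{(p),E_k}^2\le16\|y\|_{(p)}^2$.
\end{Lemma}

\proof
Let $\|y\|_{(p)}=1$, $Q=\{\min\{2^j,p\}:j\ge1\}$ and $\beta_{k,q}=(\E(|y|^q|E_k))^{1/q}/\sqrt q$. For every finite $q\in[1,p]$ the interval $[q,2q]$ meets $Q$. Hence
$$
\|y\|_{(p),E_k}^2\le2\sup_{q\in Q}\beta_{k,q}^2\le8+8\sum_{q\in Q}(\beta_{k,q}/2)^q.
$$
Now use $\sum_k\Pr(E_k)\beta_{k,q}^q\le1$ and $\sum_{q\in Q}2^{-q}\le1$.
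\endproof

\subsection{Conditioning on the size of the multiplier}

For the upper bounds we may assume that $L=1$ and $M_p(\xi)<\infty$. After enlarging the probability space, $|\xi|=\xi^*(U)$ with $U$ uniform on $(0,1)$. For $k\ge1$ let
$$
E_k=\{2^{-k}<U\le2^{1-k}\},\qquad a_k=\xi^*(2^{-k}),
$$
and set $\kappa=k$ on $E_k$. Then $|\xi|\le a_\kappa\le\xi^*(U/2)$ and $\min\{\kappa,p\}\le2\omega_p(U/2)^2$. Therefore
\begin{equation}\label{eq:ak}
\|a_\kappa\|_{L_\rho}\le2\|\xi\|_{L_\rho},\qquad\bigl\|a_\kappa\sqrt{\min\{\kappa,p\}}\bigr\|_{L_\rho}\le2M_p(\xi).
\end{equation}

A subscript $i$ will indicate the $i$-th independent copy of a variable defined on this space. Let
$$
R=\sup_{k\ge1}\frac{2^k}N|\{i\le N:\kappa_i=k\}|.
$$
The sequence $2^{k-1}|\{i:\kappa_i\ge k\}|/N$, $k\ge1$, is a non-negative martingale of mean one. By Doob's inequality $\Pr(R>x)\le2/x$, and so
\begin{equation}\label{eq:R}
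\E\sqrt R\le2\sqrt2.
\end{equation}
Define the norm $[y]_p=(\sum_k2^{-k}\|y\|_{(p),E_k}^2)^{1/2}$. By the definition of $R$,
\begin{equation}\label{eq:bracket}
\frac1N\sum_{i=1}^N\|y\|_{(p),E_{\kappa_i}}^2\le R\,[y]_p^2.
\end{equation}

The next lemma is where Theorem \ref{thm:dec} handles the dependence between $\xi$ and $X$.

\begin{Lemma}\label{lem:key}
If $\|X\|_{(p)}\le1$, then $\xi X=Y+W$, where $[\inr{Y,t}]_p\lesssim\|\xi\|_{L_\rho}$ for all $t\in S^{n-1}$, and $|W|\le w_\kappa$ for numbers $(w_k)$ with $\|w_\kappa\|_{L_2}\lesssim M_p(\xi)$. In particular, $[\xi x]_p\lesssim M_p(\xi)\|x\|_{(p)}$ for every random variable $x$.
\end{Lemma}

\proof
Write $\xi X=a_\kappa X'$, where $X'=(\xi/a_\kappa)X$ and $0/0=0$. Then $\|X'\|_{(p)}\le1$.

For $k\le p$, apply Lemma \ref{lem:cond} to $X'$ and $E_k$, with $\lambda=1$ and $s=\max\{k,2\}$, and multiply both parts by $a_k$. This defines $Y$ and $W$ on $E_k$, with
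$$
\|Y\|_{(p),E_k}\lesssim a_k,\qquad w_k=Ca_k\sqrt k.
$$
By \eqref{eq:ak} and $\rho\ge2$, these levels contribute at most $C\|\xi\|_{L_\rho}^2$ to $[\inr{Y,t}]_p^2$ and at most $CM_p(\xi)^2$ to $\E w_\kappa^2$.

If $p<\infty$, the levels $k>p$ are treated together by a change of density. Let $A=\|a_\kappa\IND_{\{\kappa>p\}}\|_{L_\rho}$. By \eqref{eq:ak}, $A\le2\|\xi\|_{L_\rho}$ and $A\sqrt p\le2M_p(\xi)$. On levels with $a_k=0$ take $Y=W=0$; thus we may assume that $A>0$. Put
$$
h=(a_\kappa/A)^\rho\IND_{\{\kappa>p\}},
$$
and let $\nu$ be the probability measure with density $h$. On $\{h>0\}$ set $\tilde X=h^{-1/p}X'$. Since $1/\rho+1/p=1/2$,
$$
\xi X=A\sqrt h\,\tilde X\ \hbox{ on }\{h>0\},\qquad \E_\nu|\inr{\tilde X,t}|^p\le\E|\inr{X',t}|^p\le p^{p/2}.
$$
Apply Theorem \ref{thm:dec} under $\nu$ to get $\tilde X=\tilde Y+\tilde W$, and let $Y=A\sqrt h\,\tilde Y$ and $W=A\sqrt h\,\tilde W$.

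On these levels we may take $w_\kappa=4A\sqrt{ph}$, which contributes $16pA^2$ to $\E w_\kappa^2$. As $h$ is constant on each $E_k$, we have $\nu(\cdot|E_k)=\Pr(\cdot|E_k)$ whenever $\nu(E_k)>0$. So Lemma \ref{lem:avg}, applied under $\nu$, gives
$$
\sum_{k>p}2^{-k}\|\inr{Y,t}\|_{(p),E_k}^2=A^2\sum_{k:\,\nu(E_k)>0}\nu(E_k)\|\inr{\tilde Y,t}\|_{(p),E_k}^2\lesssim A^2.
$$
The last assertion of the lemma is the case $n=1$, because there $[W]_p\le\|w_\kappa\|_{L_2}$.
\endproof

\subsection{The upper bounds}

Let $Z^\eps=N^{-1/2}\sum\eps_i\xi_iX_i$. By symmetrization, $\E\nv Z\le2\E\nv{Z^\eps}$. Given $(\kappa_i)$, the summands of $Z^\eps$ are independent and symmetric, and the $i$-th sample point is distributed according to $\Pr(\cdot|E_{\kappa_i})$.

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{thm:gen}(a).}
Split $Z^\eps=Z^Y+Z^W$ according to Lemma \ref{lem:key}. Conditionally on $(\kappa_i)$, Lemma \ref{lem:sum} and \eqref{eq:bracket} show that $\|Z^Y\|_{(p)}\lesssim\sqrt R\,\|\xi\|_{L_\rho}$. By Lemma \ref{lem:Phi} and \eqref{eq:R},
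$$
\E\nv{Z^Y}\lesssim\|\xi\|_{L_\rho}\ell_{(p)}(V).
$$
For the other part, orthogonality gives
$$
\E\nv{Z^W}\le d_2(V)(\E|Z^W|^2)^{1/2}=d_2(V)(\E|W|^2)^{1/2}\lesssim M_p(\xi)d_2(V).
$$
\endproof

In proving both parts of Theorem \ref{thm:sym} we may assume that $K=1$. Indeed, the norm $\sup_{v\in V}\sum v_j^*z_j^*$ is $1$-unconditional and lies between $\nv z$ and $K\nv z$. The first step of the next proof is the comparison with gaussian order statistics used in \cite{M2}.

\begin{Lemma}\label{lem:order}
Let $\nv\cdot$ be $1$-unconditional and $2<p\le\infty$. If $\max_j\|x_j\|_{(p)}\le1$, then $\E\nv X\lesssim\ell_*(V)+\sigma_p(V)$. Moreover, $\ell_{(p)}(V)\sim\ell_*(V)+\sigma_p(V)$.
\end{Lemma}

\proof
Let $z^0=(\sqrt{\log(en/j)})_{j\le n}$. It is standard that $\E G_j^*\gtrsim z^0_j$ for $j\le\lceil n/2\rceil$, and these coordinates carry at least half of the norm of $z^0$. By Jensen's inequality, $\nv{z^0}\lesssim\ell_*(V)$.

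Write $X=X'+X''$, where $x_j'=x_j\IND_{\{|x_j|\le e\sqrt p\}}$. By (F1) and (F2), the variable $\Theta=n^{-1}\sum_j\exp(c(x_j')^2)\ge1$ has $\E\Theta\le2$. Since $c((x')_j^*)^2\le\log(n\Theta/j)\le\Theta\log(en/j)$, we get $\E\nv{X'}\lesssim\nv{z^0}\lesssim\ell_*(V)$.

For $p=\infty$ this finishes the proof. Let $p<\infty$, and note that $\Pr(x_j''\ne0)\le e^{-p}$. If $p>\log n$, then
$$
\E\nv{X''}\le n\sqrt p\,e^{1-p}\nv{e_1}\lesssim\sqrt{\log(en)}\,\nv{e_1}\le\nv{z^0}.
$$
If $p\le\log n$, let $k=\lfloor ne^{-p}\rfloor$ and divide the support of $X''$ into $H=\lceil|{\rm supp}\,X''|/k\rceil$ blocks of size at most $k$. Then $\E H\le3$. Using the definition of $\sigma_p$ on each block, and H\"older's inequality twice,
$$
\E\nv{X''}\le\frac{\sigma_p(V)}{\sqrt p\,n^{1/p}}\,\E\bigl(H^{1-1/p}\|X\|_{\ell_p^n}\bigr)\le3\sigma_p(V).
$$

By Lemma \ref{lem:Phi}, it remains to show that $\Phi_p(V)\gtrsim\sigma_p(V)$. Let $z$ attain the maximum defining $\sigma_p(V)$. Let $l_1,\dots,l_n$ be independent and uniform in $\{1,\dots,n\}$, and set $x_j=\sqrt p\,n^{1/p}\eps_jz_{l_j}$. By (F3), $\|x_j\|_{(p)}\le3$, and then $\|X\|_{(p)}\lesssim1$ by Lemma \ref{lem:sum}. Each index belongs to $I=\{l_1,\dots,l_n\}$ with probability at least $1-1/e$. Hence, by Jensen's inequality,
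$$
\E\nv X\ge\sqrt p\,n^{1/p}\,\E\nv{z\IND_I}\ge(1-1/e)\sigma_p(V).
$$
\endproof

\noindent{\bf Proof of Theorem \ref{thm:sym}(a).}
Condition on $(\kappa_i)$ and apply Lemma \ref{lem:sum} to the $j$-th coordinate of $Z^\eps$. By \eqref{eq:bracket} and Lemma \ref{lem:key}, $b\lesssim\sqrt R\,M_p(\xi)$.

To bound $\alpha$ when $p<\infty$, note that $2^{\kappa_i}\le RN$ for every $i$. Thus $a_{\kappa_i}\le(RN)^{1/\rho}\|\xi\|_{\rho,\infty}$. Also, $\sum_i\E(|x_j|^p|E_{\kappa_i})\le RN\,\E|x_j|^p$. Therefore
$$
\alpha\le N^{-1/2}(RN)^{1/\rho}\|\xi\|_{\rho,\infty}(RN)^{1/p}\sqrt p=\sqrt{pR}\,\|\xi\|_{\rho,\infty}.
$$
So, conditionally, $Z^\eps$ is a sum of two vectors. The coordinates of the first have $(\infty)$-norm $\lesssim\sqrt R\,M_p(\xi)$. Those of the second, which is absent if $p=\infty$, have $(p)$-norm $\lesssim\sqrt R\,\|\xi\|_{\rho,\infty}$. Apply Lemma \ref{lem:order} to each, and use \eqref{eq:R} and $\|\xi\|_{\rho,\infty}\le M_p(\xi)$.
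\endproof

\subsection{The lower bounds}

Each example below is centred, has the relevant $(p)$-norms at most $1$, and has covariance $\Sigma\le2I$. To make it isotropic, replace $X$ by $X/\sqrt2+G'$, where $G'$ is a centred gaussian vector with covariance $I-\Sigma/2$, independent of $(X,\xi)$. The $(p)$-norms are then at most $2$. By Jensen's inequality, $\E\nv Z$ drops by a factor of at most $\sqrt2$.

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{thm:gen}(b).}
Let $0<\delta<1$, let $Y$ be independent of $(\xi,U)$ with $\|Y\|_{(p)}\le1$, and take
$$
X=\delta^{-1/p}\IND_{\{U\le\delta\}}\eps Y,\qquad N=\lceil1/\delta\rceil.
$$
Then $\|X\|_{(p)}\le1$. With probability at least $1-1/e$, some $U_i$ is at most $\delta$. Conditioning on $(\xi_i,U_i)_{i\le N}$ and removing the other summands by Jensen's inequality, we get
$\E\nv Z\gtrsim\delta^{1/2-1/p}\xi^*(\delta)\,\E\nv Y$.
Optimizing over $\delta$ and $Y$ and using Lemma \ref{lem:Phi} gives the term $\|\xi\|_{\rho,\infty}\ell_{(p)}(V)$.

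For the other two terms, let $N\to\infty$. If $\xi X$ has covariance $\Gamma$, the central limit theorem gives $\liminf_N\E\nv Z\ge\E\nv{\Gamma^{1/2}G}$. Let $h\ge0$ range over the bounded functions on $(0,1)$ that vanish near $0$ and satisfy $\|h\|_{L_p}\le1$. By duality,
$$
\sup_h\|\xi^*h\|_{L_2}=\|\xi\|_{L_\rho},\qquad\sup_h\|\xi^*\omega_ph\|_{L_2}=M_p(\xi).
$$
The vectors $X=h(U)G$, with $G$ independent of $(\xi,U)$, give the term $\|\xi\|_{L_\rho}\ell_*(V)$.

Next, $\|\omega_ph\|_{L_q}\le\|\omega_p\|_{L_{2q}}\|h\|_{L_{2q}}\lesssim\sqrt q$ for $q\le p/2$, and $\|\omega_ph\|_{L_q}\le\sqrt p\le\sqrt{2q}$ for $p/2<q\le p$. So $x=c\,\omega_p(U)h(U)$ satisfies $\|x\|_{(p)}\le1$. If $v_0$ is a longest vector in $V$, the vectors $X=\eps x\,v_0/|v_0|$ give the term $M_p(\xi)d_2(V)$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:sym}(b).}
The term $\|\xi\|_{\rho,\infty}\sigma_p(V)$ comes from Theorem \ref{thm:gen}(b) and Lemma \ref{lem:order}. With $x$ as in the previous proof, take $X=x\cdot(\eps_1,\dots,\eps_n)$. Its coordinates have $(p)$-norm at most $1$, and $\xi X$ has covariance $\|\xi x\|_{L_2}^2I$. The central limit theorem gives the term $M_p(\xi)\ell_*(V)$.
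\endproof

\begin{Remark}\label{rem:coord}
{\rm Without symmetry, coordinate bounds do not give a gaussian estimate. Let $v=n^{-1/2}(1,\dots,1)$, $V=[-v,v]$ and $\Pr(A)=1/n$. Take $X=\eps\sqrt n\,\IND_Av$ and $\xi=n^{1/q}\IND_A$. Then $|x_j|\le1$, $\|\xi\|_{L_q}=1$, $\ell_*(V)\le1$, and $X$ can be made isotropic as above. Yet $\|\xi\inr{X,v}\|_{L_2}=n^{1/q}$, so $\E\nv Z\gtrsim n^{1/q}$ for large $N$.}
\end{Remark}

\section{Proof of Theorem \ref{thm:dev}}

Normalize so that $L=\|\xi\|_{L_q}=1$; then $a_k\le2^{k/q}$. By increasing $c(q)$ we may assume that $s\ge2$. Put $\Delta=\ell_{(p)}(V)+\sqrt s\,d_2(V)$. If $Z'$ is an independent copy of $Z$, then for $y>0$,
$$
\Pr(\nv Z>2\E\nv Z+2y)\le2\Pr(\nv{Z-Z'}>2y)\le4\Pr(\nv{Z^\eps}>y).
$$
Theorem \ref{thm:gen} and \eqref{eq:norms} give $\E\nv Z\lesssim_q\Delta$, so it suffices to treat $Z^\eps$.

Under $\Pr(\cdot|E_k)$, the $L_r$ norm of $\inr{X,t}$ is at most $2^{k/r}\sqrt r$ for $r\le p$ and $|t|=1$. Using this for $r\ge\min\{k,p\}$, and monotonicity for smaller $r$, we get $\|X\|_{(p),E_k}\le2^{1+k/p}\sqrt k$. Let $\gamma=1/4+1/(2q)$, so that $1/p+1/q\le\gamma<1/2$. Then
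\begin{equation}\label{eq:T}
\|\xi X\|_{(p),E_{\kappa_i}}^2\le4T_i,\qquad\hbox{where }\ T_i=\kappa_i4^{\gamma\kappa_i}.
\end{equation}
Choose $\delta=\delta(q)\in(0,1)$ with $2\gamma(1+\delta)<1$. Then $\E T_i^{1+\delta}\lesssim_q1$.

Let $x=u^2N$ and $\bar T_i=\min\{T_i/x,1\}$. We have $\sum\E\bar T_i\lesssim_q1$ and $\theta:=\sum\E\bar T_i^2\lesssim_qx^{-\delta}$. Bennett's inequality for variables bounded by $1$ gives
$$
\Pr\Bigl(\sum(\bar T_i-\E\bar T_i)>m\Bigr)\le(e\theta/m)^m,
$$
which is $\lesssim_qx^{-q/2}$ for $m=q/(2\delta)$. Also, $\Pr(2^{\kappa/q}>\sqrt x)\le2x^{-q/2}$. Hence the event
$$
{\cal A}=\Bigl\{\sum\bar T_i\le c(q),\quad\max_i2^{\kappa_i/q}\le\sqrt x\Bigr\},
$$
which depends only on $(\kappa_i)$, satisfies $\Pr({\cal A}^c)\lesssim_qNx^{-q/2}=u^{-q}N^{-(q/2-1)}$.

Let $I=\{i:T_i>x\}$. On ${\cal A}$ we have $|I|\lesssim_q1$ and $\sum_{i\notin I}T_i\lesssim_qu^2N$. Conditionally on $(\kappa_i)$ in ${\cal A}$, \eqref{eq:T} and Lemma \ref{lem:sum} show that the part of $Z^\eps$ indexed by $i\notin I$ has $(p)$-norm $\lesssim_qu$. By \eqref{eq:tail}, its $V^\circ$ norm is $\lesssim_qu\Delta$ with conditional probability at least $1-e^{-s}$.

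It remains to bound the part indexed by $I$. If $N\ge e^{s/\delta}$, then $\Pr(I\ne\emptyset)\lesssim_qx^{-\delta}\le e^{-s}$, and we are done. If $N<e^{s/\delta}$, apply \eqref{eq:tail} to each $X_i$ with $\lambda=1+1/\delta$. This gives $\max_i\nv{X_i}\lesssim_q\Delta$ outside an event of probability $Ne^{-\lambda s}\le e^{-s}$. On ${\cal A}$ we have $|\xi_i|\le u\sqrt N$, so the part indexed by $I$ has norm at most $|I|\,u\max_i\nv{X_i}\lesssim_qu\Delta$.
\endproof

\section{Applications: the number of moments}

We first specialize to the sets that appear in sparse recovery. Let $V$ be the convex hull of the unit vectors with at most $k$ non-zero coordinates. Then $\ell_*(V)\sim\sqrt{k\log(en/k)}$ and
$$
\sigma_p(V)=\sqrt p\,n^{1/p}\min\{k,\lfloor ne^{-p}\rfloor\}^{1/2-1/p}.
$$
For $p>\log(n/k)$ this is at most $e\sqrt{pne^{-p}}\lesssim\ell_*(V)$. By Theorem \ref{thm:sym}, the worst case under coordinate assumptions is of order
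$$
M_p(\xi)\sqrt{k\log(en/k)}+\|\xi\|_{\rho,\infty}\sqrt{pk}\,(n/k)^{1/p}\,\IND_{\{p\le\log(n/k)\}}.
$$
So the order $\log(en/k)$ found in \cite{AK} is necessary for the gaussian estimate. It remains sufficient in the presence of dependent multipliers in $L_q$, provided that $1/p+1/q\le1/2$.

For general sets, the extremal examples come from the classical method of matching moments with a measure of small support.

\begin{Lemma}\label{lem:car}
Let $2<p\le n$, and let $X_0$ be a random vector in $\R^n$ with finite support and $\|X_0\|_{(\infty)}\lesssim1$. There is a random vector $X$ with $\|X\|_{(p)}\lesssim1$ whose support $F$ is contained in that of $X_0$ and satisfies $\log|F|\lesssim p\log(en/p)$.
\end{Lemma}

\proof
Let $m=2\lceil p/2\rceil$. There are $\binom{n+m}m-1$ non-constant monomials of degree at most $m$. By Carath\'eodory's theorem, their expectations under $X_0$ are reproduced by a probability measure on at most $\binom{n+m}m$ points of the support of $X_0$. The corresponding vector $X$ has the same moments as $X_0$ up to order $m$, so $\|X\|_{(p)}\le\sqrt2\|X_0\|_{(\infty)}$.
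\endproof

\noindent{\bf Proof of Theorem \ref{thm:loss}.}
We may assume that $p<\infty$. For the upper bounds, \eqref{eq:local} shows that it suffices to estimate $\Phi_p(V_r)$, where $r=\ell_*(V)/\sqrt p$. Let $\|X\|_{(p)}\le1$, so that $\E|X|\le\sqrt{2n}$. If $p\ge n$, then $\Phi_p(V_r)\le r\sqrt{2n}\lesssim\ell_*(V)$.

Let $p\le n$ and $\beta=en/p$. By Sudakov's inequality \cite{LT}, every $\delta$-separated set ${\cal N}\subset V$ satisfies $\delta\sqrt{\log|{\cal N}|}\lesssim\ell_*(V)$. So for $\delta=C\ell_*(V)/\sqrt{p\log\beta}$, the set $V_r$ contains a $\delta$-net of cardinality at most $\beta^{p/4}$. Bounding the maximum over the net by the $\ell_p$ norm,
$$
\Phi_p(V_r)\le\beta^{1/4}r\sqrt p+\delta\sqrt{2n}\lesssim\sqrt{\beta/\log\beta}\;\ell_*(V).
$$

Suppose in addition that $V$ is invariant under sign changes and $p\ge\log n$. Let $q=\max\{2,\log(n/p)\}\le p$ and $\tau=e^2\sqrt q$. Then
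$\E x_j^2\IND_{\{|x_j|>\tau\}}\le\tau^2e^{-2q}\lesssim p/n$.
Also, $\nv{(1,\dots,1)}\lesssim\ell_*(V)$ by Jensen's inequality. Splitting the coordinates of $X$ at the level $\tau$ gives
$$
\Phi_p(V_r)\lesssim\tau\ell_*(V)+r\sqrt p\lesssim\sqrt{\log\beta}\;\ell_*(V).
$$

For the first lower bound, apply Lemma \ref{lem:car} to the uniform distribution on $\{-1,1\}^n$, and let $V$ be the symmetric convex hull of $F/\sqrt n$. Then $\nv X=\sqrt n$, while $\ell_*(V)\lesssim\sqrt{\log(2|F|)}\lesssim\sqrt{p\log\beta}$. Now use Lemma \ref{lem:Phi}.

For the second, let $k=\lceil p\log\beta\rceil\le n$ and $m=\lfloor n/k\rfloor$, so that $\log(em)\sim\log\beta$. Fix $k$ disjoint blocks of $m$ coordinates. Choose an index $j_l$ uniformly from the $l$-th block, independently for different $l$, and set
$$
X_0=\sqrt{\log(em)}\,\sum_{l=1}^k\eps_le_{j_l}.
$$
If $t^l$ is the restriction of $t$ to the $l$-th block and $q\ge2$, the $l$-th summand of $\inr{X_0,t}$ has $L_q$ norm at most $\sqrt{\log(em)}\,m^{-1/q}|t^l|\lesssim\sqrt q\,|t^l|$. Hence $\|X_0\|_{(\infty)}\lesssim1$ by (F1).

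Take $X$ and $F$ from Lemma \ref{lem:car}. Normalize the points of $F$ to unit length, and let $V$ be the convex hull of all their sign changes. There are at most $2^k|F|\le e^{Ck}$ such points, so $\ell_*(V)\lesssim\sqrt k$. On the other hand, $\nv X=\sqrt{k\log(em)}$, and Lemma \ref{lem:Phi} completes the proof.
\endproof

\begin{Remark}\label{rem:both}
{\rm In front of $\ell_{(p)}(V)$ in Theorem \ref{thm:gen}, neither norm of $\xi$ can be replaced by the other, even when $\ell_*(V)$ is negligible. Fix $p<\infty$ and a non-zero $\xi$ with finitely many values, and let $n\to\infty$.

For $V=B_1^n$, Theorems \ref{thm:sym} and \ref{thm:gen} and Lemma \ref{lem:order} give $S_p(V,\xi)\sim\|\xi\|_{\rho,\infty}\ell_{(p)}(V)$ for large $n$.

For the opposite behaviour, let $Y$ be obtained from the uniform distribution on $\{-1,1\}^n$ by Lemma \ref{lem:car}, independently of $\xi$. Put $h=(|\xi|/\|\xi\|_{L_\rho})^{\rho/p}$ and $X=c\,h\eps Y$, so that $\|X\|_{(p)}\le1$ and $\|\xi h\|_{L_2}=\|\xi\|_{L_\rho}$. Fix $N$, independent of $n$, with $\E(N^{-1}\sum\xi_i^2h_i^2)^{1/2}\ge\|\xi\|_{L_\rho}/2$. The vector $Z$ takes a number of values that is polynomial in $n$. Let $V$ be the symmetric convex hull of its non-zero values, normalized to unit length. Then $\ell_*(V)=O(\sqrt{\log n})$ and $\ell_{(p)}(V)\lesssim\sqrt n$. By the Khintchine--Kahane inequality, $\E\nv Z=\E|Z|\gtrsim\|\xi\|_{L_\rho}\sqrt n$.}
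\end{Remark}

\end{document}
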